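# The global quantum duality principle over the integers: a local–global theorem and a reciprocity law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Bbbk$ be a finitely generated domain of characteristic zero with fraction field $K$. Let $R$ be $\Bbbk[\hbar]$ or a localization of it, such as $\mathbb Z[q,q^{-1}]$ with $\hbar=q-1$. We extend Gavarini's global quantum duality principle to such rings, where $R/\hbar R$ is not a field, and we show that its validity is governed by arithmetic.

For a finitely generated quantized enveloping algebra $U$ over $R$, consider the primes modulo which the identity $(U')^\vee=U$ holds. Either there are finitely many, or, with finitely many exceptions, they are the primes that split completely in a Galois number field $E_U$. The identity holds over $K$ if and only if $E_U=\mathbb Q$, that is, if and only if it holds modulo a set of primes of density greater than $1/2$. In that case, in finite rank and after inverting one element of $\Bbbk$, the algebra $U'$ quantizes a smooth dual Poisson group scheme. Every Galois number field occurs as $E_U$. In particular the bound $1/2$ is optimal, and the published characteristic zero statement needs an additional hypothesis, which we determine.

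*Keywords:* Hopf algebras, quantum groups, reduction modulo $p$.

**Index**

- Introduction
- §1 Notation and terminology
- §2 The arithmetic quantum duality principle
- §3 General properties of Drinfeld's functors
- §4 Drinfeld's functors on smooth quantum groups and in characteristic $p$
- §5 Reduction modulo primes: the reciprocity law
- §6 First example: every Galois number field occurs
- §7 Second example: the remaining hypotheses are necessary

## Introduction

Quantum groups come in two kinds. A quantized function algebra (QFA) specializes at $\hbar=0$ to the functions on a Poisson group. A quantized (restricted) enveloping algebra (QrUEA) specializes to the enveloping algebra of a Lie bialgebra. Drinfeld observed that two rescaling operations, $F\mapsto F^\vee$ and $U\mapsto U'$, exchange the two kinds and dualize the underlying Poisson object ([Dr], §7; see [Ga1] for a proof). His statement concerns complete Hopf algebras and formal groups.

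Gavarini's *global* quantum duality principle ([Ga2], Theorem 2.2, published in [Ga3]) concerns ordinary Hopf algebras and algebraic groups, over a domain $R$ such that $R/\hbar R$ is a field. Its central parts, (b) and (c), assert that in characteristic zero $(F^\vee)'=F$ for every QFA and $(U')^\vee=U$ for every QrUEA, with dual semiclassical limits. The standard quantum groups, however, are defined over rings like $\mathbb Z[q,q^{-1}]$, which tie all characteristics together. This suggests three questions.

**(1)** *What becomes of the principle over such rings?*

**(2)** *For which $U$ does $(U')^\vee=U$ hold?*

**(3)** *How does the answer in characteristic zero depend on the answers in characteristic $p$?*

Question (2) is not empty: contrary to [Ga2] and [Ga3], the identity can fail over $\mathbb Q[\hbar]$ (see §6). The proof of Proposition 4.5 in [Ga2] deduces from the density of $U$ in its completion $\widehat U$ that $U'$ is dense in $\widehat U'$, and this does not follow. We use no result of that paper.

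Theorem 2.2 answers the three questions together. The principle holds in characteristic zero exactly when it holds modulo almost all primes. At a single prime $p$ it is an explicit congruence on the $p$-fold coproduct. The primes at which this congruence holds obey a reciprocity law. Theorem 2.3 gives the corresponding criterion for every QrUEA that is free over $K[q,q^{-1}]$, for any field $K$ of characteristic zero and with no finiteness assumption.

One would like the stronger statement that the principle holds over $R$ itself as soon as it holds in every fibre. This is false, even if Drinfeld's formal principle holds over $\mathbb Z[[\hbar]]$ as well (§7).

The model for our result is the Grothendieck–Katz $p$-curvature conjecture [Ka], and especially the theorem that a Lie subalgebra closed under $p$-th powers modulo almost all primes is algebraic (see [Bos], §2.3). For linear groups that theorem rests on Chevalley's theory of replicas and on Kronecker's theorem. In §5 we adapt these ideas to lattices over $\Bbbk[[\hbar]]$. The congruence at $p$ is related to the restricted quantizations of Bezrukavnikov and Kaledin [BK]. For commutative Hopf algebras, $F\mapsto F^\vee$ is the Néron blow-up at the identity ([WW], [MRR]), and our examples are iterated blow-ups of the kind studied in [DHS]. Over a field, Theorem 2.2(a) is the half of Gavarini's theorem given by Proposition 4.3 and Theorem 4.7 of [Ga2].

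In §§1–2 we fix notation and state the results. In §3 we reduce the principle to properties of certain lattices of matrices. These are studied at one prime in §4 and at all primes in §5, where the proofs are completed. The examples are in §§6–7.

## §1 Notation and terminology

**1.1 The ground rings.** Throughout, $\Bbbk$ is a Noetherian domain with fraction field $K$, and $R$ is the localization of $\Bbbk[\hbar]$ at a multiplicative subset of $1+\hbar\Bbbk[\hbar]$. Thus $R/\hbar R=\Bbbk$, and the $\hbar$-adic completion of $R$ is $\Bbbk[[\hbar]]$.

For an $R$-module $M$ and a $\Bbbk$-algebra $\kappa$ we write $\overline M=M/\hbar M$ and $M_\kappa=\kappa\otimes_\Bbbk M$. When $\kappa$ is a field, $R_\kappa$ is a principal ideal domain of the type considered in [Ga2].

We call $\Bbbk$ *arithmetic* if it is finitely generated over $\mathbb Z$ and has characteristic zero. To *shrink* is to replace $\Bbbk$ by $\Bbbk[1/f]$ for some $f\neq0$, extending scalars accordingly.

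"Almost all" means all but finitely many, and "density" means upper Dirichlet density. For a Galois number field $E$, let $\mathrm{Spl}(E)$ be the set of primes that split completely in $E$. By Chebotarev's theorem it has density $1/[E:\mathbb Q]$, and it determines $E$ even when known only up to a finite set.

All bialgebras are flat over the ground ring, and $J_H=\ker(\epsilon_H)$. The enveloping algebra of $\mathfrak g$ is $\mathcal U(\mathfrak g)$.

**Definition 1.2.** Let $U$ and $F$ be Hopf algebras over $R$.

(a) If $\Bbbk$ is a field, $U$ is a *QrUEA* if $\overline U$ is the enveloping algebra of its Lie algebra of primitive elements $P(\overline U)$. In characteristic $p$ we mean the restricted enveloping algebra.

(b) $U$ is a *QUEA* if $\overline U=\mathcal U(\mathfrak g)$ for a Lie algebra $\mathfrak g$ that is free over $\Bbbk$, of any rank. Then $U_\kappa$ is a QrUEA for every field $\kappa$ over $\Bbbk$.

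(c) $F$ is a *smooth QFA* if $\overline F=\Bbbk[G]$, where $G$ is a smooth affine group scheme over $\Bbbk$ with connected fibres and with free cotangent module $\mathfrak g^\times=\overline J_F/\overline J_F^{\,2}$.

As usual, $\hbar^{-1}(\Delta-\Delta^{\rm op})$ induces the cobracket of $\overline U$, and $\hbar^{-1}[\ ,\ ]$ induces the Poisson bracket of $\overline F$.

**1.3 Functionals and matrices.** Let $U$ be a bialgebra with $\overline U$ cocommutative and $\overline J_U$ free over $\Bbbk$. Lift a basis of $\overline J_U$ to elements $b_i\in J_U$ $(i\ne0)$, and put $b_0=1$. The $b_i$ form a basis of $U/\hbar^NU$ over $R/\hbar^NR$ for every $N$. So there are coordinate functionals $\xi_i:U\to\Bbbk[[\hbar]]$, with $\xi_0=\epsilon$, and they are compatible with extension of $\Bbbk$. Put
$$\mathcal J=\{\xi\in\mathrm{Hom}_R(U,\Bbbk[[\hbar]])\mid \xi(1)=0\}.$$
This is a non-unital algebra under convolution. Cocommutativity of $\overline U$ gives $[\mathcal J,\mathcal J]\subseteq\hbar\mathcal J$.

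A matrix $c\in M_n(U)$ is *multiplicative* if $\Delta(c_{ij})=\sum_l c_{il}\otimes c_{lj}$ and $\epsilon(c)=1$. Over a principal ideal domain, every finite subset of a flat coalgebra lies in a finitely generated, hence free, subcomodule ([Se], §1.5). It therefore lies in the span of the entries of a multiplicative matrix.

For $c$ multiplicative we have $(\xi\eta)(c)=\xi(c)\eta(c)$, and we set
$$L_c=\{\hbar^{-1}\xi(c)\mid\xi\in\mathcal J\}.$$
Since $\xi(c)=\sum_i\xi(b_i)\xi_i(c)$, and submodules of $M_n(\Bbbk[[\hbar]])$ are closed, $L_c$ is spanned over $\Bbbk[[\hbar]]$ by the matrices $\hbar^{-1}\xi_i(c)$, $i\neq0$. It is a Lie lattice in the following sense, and its formation commutes with extension of $\Bbbk$.

**Definition 1.4.** A *Lie lattice* over $\Bbbk$ is a finitely generated $\Bbbk[[\hbar]]$-submodule $L\subset M_n(\Bbbk[[\hbar]][\hbar^{-1}])$ such that $[L,L]\subseteq L$ and $\hbar L\cdot L\subseteq L$. We write $L_\kappa$ for the $\kappa[[\hbar]]$-span of its image over $\kappa$.

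(a) Let $\Bbbk$ be a field. We say that $L$ is:

- *bounded*, if the associative algebra it generates is a finitely generated module;
- *algebraic*, if $L\subseteq M_n(\Bbbk[[\hbar]])$ and its image in $\mathfrak{gl}_n(\Bbbk)$ becomes, over an algebraic closure, the Lie algebra of a closed subgroup scheme of $GL_n$;
- *$p$-closed*, if $\Bbbk$ has characteristic $p$ and $X^p\in L$ for all $X\in L$.

(b) Let $\Bbbk$ be arithmetic. A prime $p$ is *good for $L$* if $L_{\Bbbk/\mathfrak p}$ is $p$-closed for every maximal ideal $\mathfrak p\ni p$.

(c) A *model* of a Lie lattice over a field of characteristic zero is a Lie lattice over an arithmetic subring from which it arises by extension of scalars.

## §2 The arithmetic quantum duality principle

**2.1 Drinfeld's functors.** For a bialgebra $H$, let $\Delta^n:H\to H^{\otimes n}$ be the iterated coproduct. Put $\delta_n=(\mathrm{id}-\epsilon)^{\otimes n}\circ\Delta^n$ and $\delta_0=\epsilon$. Following [Dr] and [Ga2], set
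$$H'=\{x\in H\mid \delta_n(x)\in\hbar^nH^{\otimes n}\ \text{ for all } n\}.$$
For an augmented subalgebra $A\subseteq H$, let $A^\vee$ be the $R$-subalgebra of $H[\hbar^{-1}]$ generated by $\hbar^{-1}J_A$.

Call $u\in J_H$ *admissible* if $\hbar u\in H'$, that is, if $\delta_n(u)\in\hbar^{n-1}H^{\otimes n}$ for all $n\ge1$. Then $(H')^\vee$ is the subalgebra of $H$ generated by the admissible elements. Borrowing a word from [Ga2], §2.3, we call $H$ **open** if $(H')^\vee=H$. Openness is preserved by extension of $\Bbbk$.

Let $\Bbbk$ be arithmetic and let $U$ be a QUEA. A prime $p$ is **good for $U$** if $U_\kappa$ is open for every field $\kappa$ of characteristic $p$ over $\Bbbk$. We denote the set of good primes by $\mathcal P(U)$.

**Theorem 2.2** ("The arithmetic quantum duality principle"). *Let $\Bbbk$ be arithmetic, and let $U$ be a QUEA over $R$ with Lie bialgebra $\mathfrak g$.*

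*(a) If $F$ is a smooth QFA over $R$, then $F^\vee$ is a QUEA with Lie bialgebra $\mathfrak g^\times$, and $(F^\vee)'=F$. Every prime is good for $F^\vee$.*

*(b) (Local–global principle.) If $\mathcal P(U)$ has density greater than $1/2$, then $U_K$ is open. Moreover $(U_K)'$ is a Hopf subalgebra, and it specializes to the function algebra of a connected proalgebraic Poisson group with cotangent Lie bialgebra $\mathfrak g_K$.*

*(c) (Reciprocity law.) Let $U$ be finitely generated as an algebra. Then either $\mathcal P(U)$ is finite, or it differs by a finite set from $\mathrm{Spl}(E_U)$ for a unique Galois number field $E_U$. The following are equivalent:*

1. *$U_K$ is open;*
2. *$U$ is open after shrinking;*
3. *almost all primes are good for $U$, that is, $E_U=\mathbb Q$;*
4. *$\mathcal P(U)$ has density greater than $1/2$.*

*(d) Suppose that $U$ is finitely generated, that these conditions hold, and that $\mathfrak g$ has finite rank. Then, after shrinking, $U'$ is a smooth QFA for a Poisson group scheme $G^\star$ with cotangent Lie bialgebra $\mathfrak g$, and $(U')^\vee=U$.*

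*(e) (The test at $p$.) A prime $p$ is good for $U$ if and only if, for all $u$ in a set of algebra generators and all $i\ne0$, the coefficient of $b_i^{\otimes p}$ in $\Delta^p(u)$ vanishes modulo $\hbar^{p-1}$ and the radical of $p\Bbbk$.*

**Theorem 2.3.** *Let $\Bbbk$ be any field of characteristic zero, and let $U$ be a QrUEA that is free as an $R$-module. The following are equivalent:*

1. *$U$ is open;*
2. *every $L_c$ has a model for which all primes are good;*
3. *every $L_c$ has a model whose good primes have density greater than $1/2$.*

*When they hold, $U'$ is as described in Theorem 2.2(b).*

**Remarks 2.4.** (a) By Theorem 2.2(a), the functor $(\ )^\vee$ is fully faithful on smooth QFAs, with inverse $(\ )'$. Parts (c) and (d) determine, up to shrinking, which finitely generated QUEAs of finite rank lie in its image.

(b) The statement is sharp in each respect. The bound $1/2$ cannot be lowered, and both cases of (c) occur, with every possible $E_U$ (§6). Neither shrinking nor finite generation can be dropped from (c) (§7).

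(c) We do not treat ground rings in which $\hbar$ divides a prime number, nor parts (d) and (e) of [Ga2], Theorem 2.2.

## §3 General properties of Drinfeld's functors

We shall use Jacobson's formula: in characteristic $p$, the element $(a+b)^p-a^p-b^p$ is a linear combination of Lie monomials of degree $p$ in $a$ and $b$. It has two consequences. First, a Lie lattice is $p$-closed as soon as it contains the $p$-th powers of a spanning set. Second, in an algebra $A$ of characteristic $p$ with $[A,A]\subseteq\hbar A$,
$$(a+b)^p\equiv a^p+b^p \pmod{\hbar^{p-1}A}.\tag{3.1}$$

For $\Lambda\subseteq\{1,\dots,n\}$, let $\delta_\Lambda(x)$ be $\delta_{|\Lambda|}(x)$ placed in the tensor positions $\Lambda$, with $1$ in the other positions. Then ([KT], Lemma 3.2)
$$\Delta^n(x)=\sum_\Lambda\delta_\Lambda(x),\qquad \delta_n(xy)=\sum_{\Lambda\cup Y=\{1,\dots,n\}}\delta_\Lambda(x)\,\delta_Y(y).\tag{3.2}$$

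**Lemma 3.1.** *(a) For a Hopf algebra $H$, the module $H'$ is a subalgebra stable under the antipode, and $[H',H']\subseteq\hbar H'$.*

*(b) Let $F\subseteq U$ be Hopf algebras with $J_F\subseteq\hbar U$ and $\overline F$ commutative. Then $x\mapsto\hbar^{-1}x$ induces a map $\pi:\overline J_F/\overline J_F^{\,2}\to P(\overline U)$ that respects brackets and cobrackets.*

*(c) An $R$-module $M$ without $\hbar$-torsion is flat if $\overline M$ is flat over $\Bbbk$ and $M[\hbar^{-1}]$ is flat over $R$.*

*Proof.* (a) The first claim follows from (3.2). In $\delta_n([x,y])$ the terms with $\Lambda\cap Y=\emptyset$ cancel, and the others are divisible by $\hbar^{n+1}$. The antipode commutes with $\delta_n$ up to reversing the tensor factors.

(b) We have $J_F^2+\hbar J_F\subseteq\hbar^2U$ and $\delta_2(J_F)\subseteq\hbar^2U^{\otimes2}$. So $\pi$ is well defined and has primitive values. The compatibilities are the identities
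$$[\hbar^{-1}x,\hbar^{-1}y]=\hbar^{-1}\big(\hbar^{-1}[x,y]\big),\qquad \hbar^{-1}(\Delta-\Delta^{\rm op})(\hbar^{-1}x)=\hbar^{-2}(\delta_2-\delta_2^{\rm op})(x).$$

(c) The higher $\mathrm{Tor}$ groups of $M$ vanish against $\hbar$-power torsion modules and against $R[\hbar^{-1}]$-modules. For any $N$, the map $N\to N[\hbar^{-1}]$ has $\hbar$-power torsion kernel and cokernel. ∎

**Lemma 3.2.** *Let $\Bbbk$ be a field, $U$ a Hopf algebra, and $F=U'$. The maps $\iota_n(x)=\hbar^{-n}\delta_n(x)\bmod\hbar$ define an injection $\iota:\overline F\to\prod_n\overline U^{\otimes n}$. If $F[\hbar^{-1}]=U[\hbar^{-1}]$, then $F$ is a Hopf subalgebra of $U$.*

*Proof.* If all $\iota_n(x)$ vanish, then $\hbar^{-1}x\in F$. This proves injectivity. Since $\Bbbk$ is a field, the maps $\iota_m\otimes\iota_n$ are then jointly injective on $\overline F\otimes\overline F$.

For $x\in F$, let $s\ge0$ be minimal with $z=\hbar^s\Delta(x)\in F\otimes F$. We have $(\delta_m\otimes\delta_n)(z)=\hbar^s\delta_{m+n}(x)$. If $s>0$, all $\iota_m\otimes\iota_n$ kill $\overline z$, so $\overline z=0$, against minimality. ∎

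**Proposition 3.3.** *Let $\Bbbk$ be a field and $U$ a QrUEA. Suppose that every $L_c$ is bounded, and that every $L_c$ contained in $M_n(\Bbbk[[\hbar]])$ is algebraic. Then $F=U'$ is a Hopf subalgebra and $F^\vee=U$. Moreover $\overline F$ is the function algebra of a connected group scheme $G$, and $\pi:\overline J_F/\overline J_F^{\,2}\to P(\overline U)$ is bijective.*

*Proof. Step I: $F$ is a Hopf subalgebra.* Let $c$ be multiplicative. By boundedness there is $N$ such that $\xi_{i_1}(c)\cdots\xi_{i_m}(c)$ is divisible by $\hbar^{m-N}$ for all $m\geq 1$ and all nonzero indices. These products are the coordinates of $\delta_m(c)$. Hence $\hbar^Nc\in M_n(F)$. It follows that $F[\hbar^{-1}]=U[\hbar^{-1}]$, and Lemma 3.2 applies.

By Lemma 3.1(a), $\overline F=\Bbbk[G]$ for an affine group scheme $G$. Since $J_F^m\subseteq\hbar^mU$, the map $\iota_n$ kills $\overline J_F^{\,m}$ for $n<m$. So $\bigcap_m\overline J_F^{\,m}=0$, and $G$ is connected.

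*Step II: $\pi$ is injective.* Each $\xi\in\mathcal J$ defines a tangent vector $\partial_\xi=\overline\xi\circ\pi$ of $G$, and
$$(\partial_{\eta_1}\cdots\partial_{\eta_m})(x)=(\overline\eta_1\otimes\cdots\otimes\overline\eta_m)(\iota_m(x))\qquad(\eta_j\in\mathcal J,\ x\in\overline F).\tag{3.3}$$
Let $c\in M_n(F)$ be multiplicative, and let $G_c$ be the image of $\overline c:G\to GL_n$. We have $L_c\subseteq M_n(\Bbbk[[\hbar]])$. Its image modulo $\hbar$ is $\mathfrak h=\{\partial_\xi(\overline c)\}\subseteq\mathrm{Lie}(G_c)$.

Extend scalars to an algebraic closure, and write $\mathfrak h=\mathrm{Lie}(H)$. Let $\varphi$ be in the ideal of $H$, and put $x=\varphi(\overline c)$. A product of tangent vectors of $H$ is a distribution on $H$, so it kills $\varphi$. By (3.3) we get $\iota(x)=0$, hence $x=0$. Thus $G_c\subseteq H$, and $\mathrm{Lie}(G_c)=\mathfrak h$. Consequently
$$\pi\ \text{ is injective on the cotangent space of each } G_c.\tag{3.4}$$
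As $\overline F$ is the union of the algebras $\Bbbk[G_c]$, the map $\pi$ is injective.

*Step III: $\hbar^{-1}J_F$ is a (restricted) Lie algebra.* It is closed under brackets by Lemma 3.1(a). In characteristic $p$, let $x\in J_F$ and $n\geq1$. Apply (3.1) in $F^{\otimes n}$ to the first formula of (3.2), and then apply $(\mathrm{id}-\epsilon)^{\otimes n}$. This gives
$$\delta_n(x^p)\in\delta_n(x)^p+\hbar^{p-1}J_F^{\otimes n}\subseteq\hbar^{n+p-1}U^{\otimes n},$$
because $np\ge n+p-1$. So $\hbar^{1-p}x^p\in J_F$, and $\hbar^{-1}J_F$ is closed under $p$-th powers.

*Step IV.* Let $\mathfrak l$ be the image of $\hbar^{-1}J_F$ in $\overline{F^\vee}$. It generates $\overline{F^\vee}$, and it is a quotient of $\overline J_F/\overline J_F^{\,2}$. By Step II it maps injectively to $P(\overline U)$. So the (restricted) enveloping algebra of $\mathfrak l$ surjects onto $\overline{F^\vee}$, and by the PBW theorem it injects into $\overline U$.

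Therefore $\overline{F^\vee}\to\overline U$ is injective, that is, $F^\vee\cap\hbar U=\hbar F^\vee$. Together with $F^\vee[\hbar^{-1}]=U[\hbar^{-1}]$, this gives $F^\vee=U$. By PBW again, $\mathfrak l=P(\overline U)$. ∎

## §4 Drinfeld's functors on smooth quantum groups and in characteristic $p$

**Proposition 4.1.** *Let $\Bbbk$ have characteristic zero, let $F$ be a smooth QFA, and put $J=J_F$ and $I=J+\hbar F$. Then*
$$F\cap\hbar^nF^\vee=I^n\quad\text{for all } n.\tag{4.1}$$
*Moreover $F^\vee$ is a QUEA with Lie bialgebra $\mathfrak g^\times$, and $(F^\vee)'=F$.*

*Proof.* We first show that $J^n\cap\hbar F\subseteq\hbar J^{n-1}$ for $n\ge2$. Since $G$ is smooth, $\overline J$ is locally generated by a regular sequence. Hence $\mathrm{Sym}^n_{\overline F}(\overline J)\cong\overline J^{\,n}$ ([Fu], A.6). So the kernel of the multiplication map $\overline J^{\otimes n}\to\overline F$ is spanned by tensors of two kinds:
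$$\cdots\otimes(xa\otimes y-x\otimes ay)\otimes\cdots,\qquad \cdots\otimes(x\otimes y-y\otimes x)\otimes\cdots.$$
Lift these to $J^{\otimes n}$ and multiply out. The first kind gives $0$. The second gives an element of $\hbar J^{n-1}$, since $[J,J]\subseteq\hbar J$. The remaining error lies in $\hbar J^n$, so the claim follows.

Since $I^n=J^n+\hbar I^{n-1}$, we obtain $I^n\cap\hbar F=\hbar I^{n-1}$ for $n\geq1$. Iterating, $I^{n+m}\cap\hbar^mF=\hbar^mI^n$. As $F^\vee=\bigcup_m\hbar^{-m}I^m$, this proves (4.1).

Filter $\overline{F^\vee}$ by the images of the modules $\hbar^{-n}I^n$. By (4.1), the $n$-th graded piece is
$$I^n/(I^{n+1}+\hbar I^{n-1})=\overline J^{\,n}/\overline J^{\,n+1}=\mathrm{Sym}^n(\mathfrak g^\times).$$
So $\overline{F^\vee}$ is free over $\Bbbk$, and $F^\vee$ is flat by Lemma 3.1(c). It is a Hopf algebra because $\delta_2(J)\subseteq J\otimes J$. The map $\mathcal U(\mathfrak g^\times)\to\overline{F^\vee}$ induced by $\pi$ is bijective on graded pieces, hence is an isomorphism.

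The inclusion $F\subseteq(F^\vee)'$ follows from $\delta_n(F)\subseteq J^{\otimes n}$. If it were strict, there would be $y\in F$ with $\overline y\ne0$ and $y\in\hbar(F^\vee)'$. The ring $\overline F$ embeds in the Noetherian domain $K[G_K]$. By Krull's theorem, $\overline y\in\overline J^{\,m}\setminus\overline J^{\,m+1}$ for some $m$.

By (3.2), the class of $\hbar^{-m}\delta_m(y)$ modulo $\hbar$ is the sum over all permutations that symmetrizes the class of $\overline y$ in $\mathrm{Sym}^m(\mathfrak g^\times)$. This sum is nonzero in characteristic zero, which contradicts $y\in\hbar(F^\vee)'$. ∎

In the next two statements $\Bbbk$ is a field of characteristic $p$. For a bialgebra $U$ as in §1.3, set
$$U^{(p)}=\{u\in U\mid \xi^p(u)\in\hbar^{p-1}\Bbbk[[\hbar]]\ \text{ for all }\xi\in\mathcal J\}.$$

**Lemma 4.2.** *The module $U^{(p)}$ is a subalgebra containing $\hbar^{p-1}U$ and all admissible elements. In its definition it suffices to use the functionals $\xi_i$, $i\ne0$.*

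*Proof.* Since $\xi^p(u)=\xi^{\otimes p}(\delta_p(u))$, the module contains $1$, $\hbar^{p-1}U$ and the admissible elements.

Fix $u,v\in U$. Modulo $\hbar^{p-1}$, the tensors $\Delta^p(u)$ and $\Delta^p(v)$ involve only finitely many $b_i$. To evaluate $p$-th powers on $u$ and on $u\otimes v$, we may therefore replace $\xi$ by a finite sum $\sum\xi(b_i)\xi_i$. Likewise we may replace $\xi\circ\mathrm{mult}$ by a finite sum $\sum\xi(b_ib_j)\,\xi_i\otimes\xi_j$.

Multiplication is a coalgebra map, and the convolution algebras of $U$ and $U\otimes U$ are commutative modulo $\hbar$. So (3.1) gives, modulo $\hbar^{p-1}$,
$$\xi^p(u)\equiv\sum_i\xi(b_i)^p\,\xi_i^p(u),\qquad \xi^p(uv)\equiv\sum_{i,j}\xi(b_ib_j)^p\,\xi_i^p(u)\,\xi_j^p(v).$$
The terms with $i=0$, respectively $i=j=0$, vanish because $\xi(1)=0$. Both assertions follow. ∎

**Proposition 4.3.** *For a QrUEA $U$, the following are equivalent:*

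1. *$U$ is open;*
2. *$U=U^{(p)}$;*
3. *every $L_c$ is $p$-closed.*

*If the entries of a multiplicative matrix $c$ generate $U$, it suffices in (3) to consider this one $c$.*

*Proof.* Lemma 4.2 shows that (1) implies (2).

Condition (2) says that $\xi^p\in\hbar^{p-1}\mathcal J$ for all $\xi\in\mathcal J$. Then $(\hbar^{-1}\xi(c))^p=\hbar^{-1}(\hbar^{1-p}\xi^p)(c)$ lies in $L_c$, which gives (3).

Assume (3), and let $X_1,\dots,X_r$ be a basis of $L_c$. The algebra generated by $L_c$ is spanned by the monomials $X_1^{e_1}\cdots X_r^{e_r}$ with all $e_i<p$. So $L_c$ is bounded. If $L_c\subseteq M_n(\Bbbk[[\hbar]])$, its image in $\mathfrak{gl}_n$ is a restricted Lie subalgebra. This is the Lie algebra of a subgroup scheme of height at most one ([DG], II, §7, no. 4). Proposition 3.3 now gives (1).

Finally, if $L_c$ is $p$-closed, then $\xi^p(c)\in\hbar^pL_c\subseteq\hbar^{p-1}M_n(\Bbbk[[\hbar]])$. So the entries of $c$ lie in the subalgebra $U^{(p)}$. ∎

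**Corollary 4.4.** *Let $\Bbbk$ be arithmetic and $U$ a QUEA. Then Theorem 2.2(e) holds. Goodness of a prime can be tested on the residue fields of maximal ideals. Shrinking changes $\mathcal P(U)$ by a finite set.*

*Proof.* The coefficient of $b_i^{\otimes p}$ in $\Delta^p(u)$ is $\xi_i^p(u)\in\Bbbk[[\hbar]]$. By Lemma 4.2 and Proposition 4.3, $U_\kappa$ is open if and only if the first $p-1$ coefficients of these series vanish in $\kappa$, for all generators $u$ and all $i\neq0$. This is a closed condition on $\mathrm{Spec}(\Bbbk/p\Bbbk)$, in which closed points are dense.

Let $f\ne0$. The $\mathbb Z$-torsion of $\Bbbk/f\Bbbk$ is a finitely generated ideal. So for almost all $p$ this ring has no $p$-torsion, and then $f$ is not a zero divisor modulo $p$. For these $p$, the locus $f\ne0$ is dense in $\mathrm{Spec}(\Bbbk/p\Bbbk)$. ∎

## §5 Reduction modulo primes: the reciprocity law

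**Proposition 5.1.** *Let $\Bbbk$ be arithmetic, and let $L$ be a Lie lattice for which infinitely many primes are good. Then:*

*(a) $L_K$ is bounded.*

*(b) After a suitable shrinking, the set of good primes differs by a finite set from $\mathrm{Spl}(E)$, for some Galois number field $E$.*

*(c) If $E=\mathbb Q$ and $L_K\subseteq M_n(K[[\hbar]])$, then $L_K$ is algebraic.*

*Proof.* Shrinking can only add good primes. We shall use the following form of Chevalley's theorem.

(∗) For a finitely generated subring $\Bbbk_0\subseteq\Bbbk$, there is a nonzero $a\in\Bbbk_0$ such that every homomorphism $\Bbbk_0\to\overline{\mathbb F}_p$ not killing $a$ extends to $\Bbbk$.

In particular, the maximal ideals lying over good primes are dense in $\mathrm{Spec}\,\Bbbk$. We write $L_{\mathfrak p}$ for $L_{\Bbbk/\mathfrak p}$.

*Step I: a basis.* A nonzero element of $\Bbbk[[\hbar]]$ is a power of $\hbar$ times a unit, once its lowest coefficient is inverted. So the Smith normal form algorithm works after finitely many shrinkings. It gives a basis $X_1,\dots,X_r$ of $L$ such that suitable multiples $\hbar^{a_i}X_i$ form part of a basis of $M_n(\Bbbk[[\hbar]])$.

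The images of the $X_i$ are then a basis of every $L_{\mathfrak p}$. Moreover $L_{\mathfrak p}$ is $p$-closed if and only if it contains all $X_i^p$.

*Step II: boundedness.* Put $\chi_i(t)=t\det(t-X_i)$. If $L_{\mathfrak p}$ is $p$-closed, it contains all the powers $X_i^{p^s}$. Hence the eigenvalues of $X_i$ at $\mathfrak p$ are integral over $(\Bbbk/\mathfrak p)[[\hbar]]$. So the polar parts of the coefficients of $\chi_i$ vanish at a dense set of points, and $\chi_i\in\Bbbk[[\hbar]][t]$.

Let $B$ be the non-unital associative algebra generated by $L$. It is spanned by ordered monomials in the $X_i$. Since $\chi_i(X_i)=0$, we need only exponents at most $n$. So $B$ is a finitely generated module, which proves (a). As $B\subseteq L[\hbar^{-1}]$, we can fix $N\geq1$ with $\hbar^NB\subseteq L$.

*Step III: computing $p$-th powers.* Replace $\Bbbk$ by a domain finite over it in which all $\chi_i\bmod\hbar$ split. This does not change the good primes. Indeed maximal ideals map onto maximal ideals, and the condition $X_i^p\in L_{\mathfrak p}$ is unaffected by a finite extension of the residue field. Later shrinkings can be made by inverting elements of the original ring, because every nonzero element of the extension divides one of these.

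Let $\lambda_{i0}=0,\lambda_{i1},\dots,\lambda_{is_i}$ be the distinct roots of $\chi_i\bmod\hbar$. Shrink so that their differences are units, and so that all primes smaller than $(n+1)N$ are units.

The algebra $Q_i=\Bbbk[[\hbar]][t]/(\chi_i)$ is complete. It therefore contains orthogonal idempotents $e_{ij}$ with sum $1$ such that $(t-\lambda_{ij})^{n+1}e_{ij}\in\hbar Q_i$. For $j\ge1$ these lie in $tQ_i$, the kernel of evaluation at $t=0$. For $p\ge(n+1)N$, expanding $t^p=\sum_j(\lambda_{ij}+(t-\lambda_{ij}))^pe_{ij}$ gives
$$t^p\equiv\sum_{j\ge1}\lambda_{ij}^p\,e_{ij}\pmod{(p,\hbar^N)\,Q_i}.$$
Both sides lie in the direct summand $tQ_i$, so the congruence holds modulo $(p,\hbar^N)\,tQ_i$. The substitution $t\mapsto X_i$ maps $tQ_i$ into $B$, and we keep the notation $e_{ij}$ for the images. At every $\mathfrak p\ni p$ we obtain
$$X_i^p\equiv\sum_{j\ge1}\lambda_{ij}^p\,e_{ij}\pmod{L_{\mathfrak p}}.\tag{5.1}$$
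The idempotents in this formula do not depend on $p$.

*Step IV: linear conditions.* Consider the maps of finite free $\Bbbk$-modules
$$\theta_i:\Bbbk^{s_i}\longrightarrow\hbar^{-N}L/L,\qquad \mu\longmapsto\sum_{j\geq1}\mu_je_{ij}.$$
After shrinking, invertible row operations bring $\theta_i$ to a reduced row echelon matrix $T_i$. So the kernel $W_i(\mathfrak p)$ of $\theta_i$ at $\mathfrak p$ is the kernel of $T_i\bmod\mathfrak p$.

Put $\lambda_i=(\lambda_{i1},\dots,\lambda_{is_i})$, and let $\mathrm{Fr}$ raise coordinates to the $p$-th power. By (5.1), $L_{\mathfrak p}$ is $p$-closed if and only if $\mathrm{Fr}(\lambda_i)\in W_i(\mathfrak p)$ for all $i$.

If $L_{\mathfrak p}$ is $p$-closed, then $W_i(\mathfrak p)$ is stable under $\mathrm{Fr}$, since $(\sum\mu_je_{ij})^p=\sum\mu_j^pe_{ij}$. By uniqueness of the echelon form, this stability means that $T_i\bmod\mathfrak p$ has entries in $\mathbb F_p$. For such a matrix, $T_i\mathrm{Fr}(\lambda_i)=\mathrm{Fr}(T_i\lambda_i)$. Hence
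$$L_{\mathfrak p}\text{ is $p$-closed}\iff \text{for all } i,\ \ T_i\lambda_i\equiv0\ \text{ and }\ \mathrm{Fr}(T_i)\equiv T_i\pmod{\mathfrak p}.$$
By density, $T_i\lambda_i=0$. Let $w_1,\dots,w_m$ be the entries of all the $T_i$. We conclude that $p$ is good if and only if every homomorphism $\Bbbk\to\overline{\mathbb F}_p$ sends all the $w_l$ into $\mathbb F_p$.

*Step V: the number field.* Suppose that some $w_l$ is transcendental. Apply (∗) to the polynomial ring $\mathbb Z[w_l]$. For almost all $p$ it gives a homomorphism $\Bbbk\to\overline{\mathbb F}_p$ sending $w_l$ outside $\mathbb F_p$. This contradicts the hypothesis.

So $E_0=\mathbb Q(w_1,\dots,w_m)$ is a number field. By (∗), for almost all $p$ every homomorphism $\mathbb Z[w_1,\dots,w_m]\to\overline{\mathbb F}_p$ extends to $\Bbbk$. Hence, with finitely many exceptions, $p$ is good if and only if it splits completely in $E_0$. This proves (b), with $E$ the Galois closure of $E_0$.

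*Step VI: algebraicity.* Assume the hypotheses of (c). Work over an algebraic closure of $K$, and let $\mathfrak h\subseteq\mathfrak{gl}_n$ be spanned by the reductions $\overline X_i$.

The matrix $T_i$ is rational and kills $\lambda_i$. It therefore kills every vector $\mu$ that satisfies all the integer linear relations satisfied by $\lambda_i$. For such $\mu$ we get $\sum_j\mu_j\overline e_{ij}\in\mathfrak h$.

The $\overline e_{ij}$ are the spectral projectors of $\overline X_i$ for its nonzero eigenvalues. So these sums form the Lie algebra of a torus, and they include the semisimple part of $\overline X_i$. The nilpotent part then also lies in $\mathfrak h$, and it spans the Lie algebra of a unipotent group.

Thus the Lie algebra $\mathfrak h$ is spanned by Lie algebras of connected algebraic subgroups. In characteristic zero such a Lie algebra is algebraic ([Bor], Corollary 7.7). ∎

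We can now assemble the proofs of the main results.

***Proof of Theorem 2.2.*** Part (e) is contained in Corollary 4.4. Part (a) follows from Proposition 4.1, because $F^\vee$ is open and openness is preserved by extension of $\Bbbk$.

(b) Let $c$ be a multiplicative matrix over $U_K$. After shrinking, it has entries in $U$. By Proposition 4.3, every prime in $\mathcal P(U)$ is good for $L_c$. So Proposition 5.1 applies, and its field $E$ satisfies $1/[E:\mathbb Q]>1/2$. Hence $E=\mathbb Q$. Thus $U_K$ satisfies the hypotheses of Proposition 3.3, which together with Lemma 3.1(b) gives the claim.

(c) After shrinking, $U$ is generated by the entries of one multiplicative matrix $c$. By Proposition 4.3 and Corollary 4.4, the good primes for $U$ and for $L_c$ coincide. This remains true after further shrinking, which alters $\mathcal P(U)$ only by a finite set. Proposition 5.1(b) now gives the dichotomy.

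The modules $U^{\otimes n}/\hbar^mU^{\otimes n}$ are free over $\Bbbk$. So an element of $U$ that is admissible in $U_K$ is admissible in $U$. If $U_K$ is open, each of the finitely many generators of $U$ is a polynomial in admissible elements. Clearing denominators shows that (1) implies (2). Corollary 4.4 shows that (2) implies (3), which implies (4). Finally, (4) implies (1) by part (b).

(d) Put $F=U'$. The freeness just used gives $F=U\cap(U_K)'$ and $F_K=(U_K)'$, and it shows that $\overline F$ embeds in $\overline{F_K}$. By (b), $\overline{F_K}=K[\mathbf G]$, where $\mathbf G$ is connected and $\pi$ identifies its cotangent space with $\mathfrak g_K$.

*Step I: $\mathbf G$ is of finite type.* Choose a multiplicative matrix $c$ over $F_K$ such that the entries of $\hbar^{-1}(c-1)$ generate $U_K$ and their classes span $\mathfrak g_K$. Let $c_1$ be any other multiplicative matrix over $F_K$.

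Over $K(\hbar)$, the entries of $c_1$ are polynomials in those of $c$. So the comodule of $c_1$ is a subquotient of a sum of tensor powers of the comodule of $c$. The lattice induced on this subquotient gives a multiplicative matrix $c_2$ over $F_K$. It is conjugate to $c_1$ over $K(\hbar)$, and $\overline c_2$ is a subquotient of a sum of tensor powers of $\overline c$.

By (3.4), the groups $\mathbf G_{c\oplus c_1\oplus c_2}$ and $\mathbf G_c$ have the same dimension. So the projection between them has finite kernel. Let $z$ be a geometric point of this kernel. Then $\overline c_2(z)=1$, and $\mathrm{tr}\,c_1=\mathrm{tr}\,c_2$. Thus $\overline c_1(z)$ has finite order and the same trace as the identity, so $\overline c_1(z)=1$.

The kernel is therefore trivial, and the entries of $\overline c_1$ lie in $K[\mathbf G_c]$. Hence $\mathbf G=\mathbf G_c$, and $F_K$ is a smooth QFA.

*Step II: spreading out.* Shrink so that the following hold:

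- $c$ has entries in $F$, and the entries of $\hbar^{-1}(c-1)$ generate $U$;
- the closure $G^\star$ of $\mathbf G$ in $GL_n$ is a smooth group scheme over $\Bbbk$ with connected fibres;
- $\pi$ maps the cotangent module of $G^\star$ isomorphically onto $\mathfrak g$.

Then $F^\vee=U$ and $\Bbbk[G^\star]\subseteq\overline F$. We claim that the last inclusion is an equality. Let $\mathfrak m$ be the augmentation ideal of $\Bbbk[G^\star]$. Choose $y_1,\dots,y_d\in J_F$ with $\overline y_i\in\mathfrak m$ such that the $\hbar^{-1}y_i$ lift a basis of $\mathfrak g$.

Let $x\in F\cap\hbar^mU$. The class of $\hbar^{-m}x$ in $\mathcal U(\mathfrak g)$ is killed by $\delta_{m+1}$. Since $\Bbbk$ has characteristic zero, it has PBW degree at most $m$. Subtracting from $x$ a $\Bbbk$-linear combination of the ordered monomials $\hbar^{m-|e|}y^e$ with $|e|\le m$, we therefore reach $F\cap\hbar^{m+1}U$. By induction, and by (4.1) applied to $F_K$,
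$$\overline F\subseteq\Bbbk[G^\star]+\mathfrak m_K^m\qquad\text{for all } m.$$

Let $a\in\overline F$, and write $ra=b\in\Bbbk[G^\star]$ with $0\ne r\in\Bbbk$. As $\Bbbk[G^\star]/\mathfrak m^m$ is torsion-free, we have $b\in r\Bbbk[G^\star]+\mathfrak m^m$ for all $m$. By Krull's theorem, the class of $b$ modulo $r$ is killed by an element of $1+\mathfrak m$.

Such an element is nonzero on every fibre of $G^\star$, and these fibres are integral. By flatness it is not a zero divisor modulo $r$. So $b\in r\Bbbk[G^\star]$, and $\overline F=\Bbbk[G^\star]$.

Since $F[\hbar^{-1}]=U[\hbar^{-1}]$, Lemma 3.1(c) shows that $F$ is flat. Finally, $\Delta(F)$ lies both in $(F\otimes F)[\hbar^{-1}]$ and in $(F\otimes F)_K$. Their intersection is $F\otimes F$, because $\overline F\otimes\overline F$ is torsion-free over $\Bbbk$. So $F$ is a smooth QFA, as required. ∎

***Proof of Theorem 2.3.*** Clearly (2) implies (3). Propositions 5.1 and 3.3 show, as in Theorem 2.2(b), that (3) implies (1) and the last assertion.

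Assume (1). By Lemma 3.2, $U'$ is a Hopf subalgebra. Choose the $b_i$ to be an $R$-basis of $U$. Write $c=1+\hbar\sum_{j\in\Omega}X_jb_j$, with $\Omega$ finite and $X_j=\hbar^{-1}\xi_j(c)$. There is a multiplicative matrix $c_1$ over $U'$ such that the $b_j$, $j\in\Omega$, are polynomials in the entries of $\hbar^{-1}(c_1-1)$.

Let $T$ be the free associative $\mathbb Z[\hbar]$-algebra on the entries of a matrix $(a_{ij})$ of the same size as $c_1$. Make it a bialgebra by
$$\Delta(a_{ij})=a_{ij}\otimes1+1\otimes a_{ij}+\hbar\sum_la_{il}\otimes a_{lj},\qquad\epsilon(a_{ij})=0.$$
Its generators are admissible, and $\overline T$ is cocommutative. The assignment $(a_{ij})\mapsto\hbar^{-1}(c_1-1)$ defines a bialgebra map $\psi:R\otimes T\to U$. For $j\in\Omega$ we have $b_j=\psi(t_j)$, where the $t_j$ are combinations of words of length at most some $M$. These words span a subcoalgebra.

Choose an arithmetic subring $\Bbbk_0\subseteq\Bbbk$ such that $\Bbbk_0[[\hbar]]$ contains the following finitely many elements of $R$:

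- the entries of the matrices $\hbar X_j$;
- the coefficients of the $t_j$;
- the values of $\xi_i\psi$, $i\in\Omega$, on the words of length at most $M$.

For $i,l\in\Omega$ and every prime $p$ we have
$$\hbar X_iX_l=\sum_{j\in\Omega}\big((\xi_i\psi)(\xi_l\psi)\big)(t_j)\,X_j,\qquad X_i^p=\sum_{j\in\Omega}\hbar^{1-p}(\xi_i\psi)^p(t_j)\,X_j .$$
The first formula, with the cocommutativity of $\overline T$, shows that the $X_j$ span a Lie lattice over $\Bbbk_0$. It is a model of $L_c$.

Apply Lemma 4.2 to $T$ over a residue field of $\Bbbk_0$ of characteristic $p$. It shows that $(\xi_i\psi)^p(t_j)$ becomes divisible by $\hbar^{p-1}$ there. By the second formula, every prime is good for the model. ∎

One consequence is that the *formal* principle over the integers implies the *global* principle over the rationals.

**Corollary 5.2.** *Let $\Bbbk$ be arithmetic and $U$ a QUEA. Suppose that, for every $N$, each element of a basis of $\mathfrak g$ has a lift $u\in U$ with $\delta_n(u)\in\hbar^{n-1}U^{\otimes n}$ for $2\le n\le N$. Then every prime is good for $U$, and $U_K$ is open.*

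*Proof.* Take $N=p$, and let $\kappa$ be a field of characteristic $p$ over $\Bbbk$. The lifts lie in $U_\kappa^{(p)}$, and they generate $U_\kappa$ modulo $\hbar^{p-1}$. Apply Lemma 4.2, Proposition 4.3 and Theorem 2.2(b). ∎

## §6 First example: every Galois number field occurs

**6.1 The algebras $U_m$.** Let $\Bbbk=\mathbb Z[1/2]$ and $R=\Bbbk[\hbar]$. Fix a monic polynomial $m\in\mathbb Z[t]$ of degree $r\geq1$. Let $A=\Bbbk[t]/(m)$, and let $\alpha\in A$ be the class of $t$. Take indeterminates $x,y_1,\dots,y_r$, and put
$$y=\sum_jy_j\alpha^{j-1},\qquad \varphi(s)=1+\alpha s+\tbinom\alpha2s^2,\qquad g=1+\hbar x,\qquad\gamma=\varphi(\hbar x)+\hbar^2y.$$
With $\mathrm N$ the norm of $A$ over $\Bbbk$, define
$$U_m=R[x,y_1,\dots,y_r]\big[g^{-1},\mathrm N(\gamma)^{-1}\big].$$
Then $U_m[\hbar^{-1}]$ is the function algebra of $\mathbb G_m\times A^\times$, with coordinates $g$ and $\gamma$.

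We have $\varphi(s+s'+ss')\equiv\varphi(s)\varphi(s')$ modulo terms of degree at least $3$. Hence the coproduct and antipode preserve $U_m$, and $x$ and the $y_j$ are primitive modulo $\hbar$. So $U_m$ is a finitely generated QUEA for an abelian Lie algebra of rank $r+1$.

**6.2 The good primes.** Work over a field of odd characteristic $p$. Put $w=y+\binom\alpha2x^2$, so that $\gamma=1+\hbar\alpha x+\hbar^2w$. Let $\xi\in\mathcal J$, extended $A$-linearly. Since $g$ and $\gamma$ are group-like, $\xi^p(g)=\xi(g)^p$ and $\xi^p(\gamma)=\xi(\gamma)^p$. Therefore
$$\xi^p(x)=\hbar^{p-1}\xi(x)^p,\qquad \xi^p(w)=\hbar^{p-2}\,\xi(x)^p\,(\alpha^p-\alpha)+\hbar^{2p-2}\xi(w)^p .$$
The element $x$ and the coordinates of $w$ generate $U_m$ modulo every power of $\hbar$, and we can choose $\xi$ with $\xi(x)=1$. By Lemma 4.2 and Proposition 4.3,
$$p\in\mathcal P(U_m)\iff m\ \text{ divides }\ t^p-t\ \text{ in }\ \mathbb F_p[t].$$

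If $m$ is irreducible, $E_{U_m}$ is its splitting field. So every Galois number field occurs. If $m=t^2$, no odd prime is good.

If $m=t^2-2$, the good primes have density exactly $1/2$, and $(U_m)_{\mathbb Q}$ is not open. Thus the bound $1/2$ is optimal. This QrUEA over $\mathbb Q[\hbar]$ is also a counterexample to Theorem 2.2(b) of [Ga2] and [Ga3]. Note that the failure of openness uses only Lemma 4.2 and the clearing of denominators.

The completion over $\mathbb Q$ cannot detect any of this. In that completion, $\hbar^{-1}\log g$ and the coordinates of $\hbar^{-2}(\log\gamma-\alpha\log g)$ are primitive lifts of $x$ and the $y_j$. So all the $U_m$ become trivial deformations over $\mathbb Q[[\hbar]]$.

## §7 Second example: the remaining hypotheses are necessary

In this section $R=\mathbb Z[\hbar]$.

**7.1 Shrinking cannot be avoided.** Let
$$U=R[u,v,x]\big/\big(3u-v+\hbar x+\hbar v^3\big),$$
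with $v$ and $x$ primitive and
$$\Delta(u)=u\otimes1+1\otimes u-\hbar\,(v^2\otimes v+v\otimes v^2).$$
Every fibre over $\mathrm{Spec}\,R$ is an affine plane, and $U$ is smooth over $R$. It is a finitely generated QUEA with $\overline U=\mathbb Z[u,x]$ and $\overline v=3u$.

*The formal principle holds over $\mathbb Z[[\hbar]]$.* Let $\phi\in\mathbb Z[\hbar][[s]]$ be the solution without constant term of $\phi=s+\hbar\phi^3$, and evaluate it at $s=\hbar x$. In the completion of $U$,
$$(v-\phi)\big(1-\hbar(v^2+v\phi+\phi^2)\big)=3u.$$
So $\tilde u=(v-\phi)/3$ belongs to the completion and lifts $u$. For $n\ge2$, the tensor $3\delta_n(\tilde u)=-\delta_n(\phi)$ is divisible by $\hbar^n$, and hence so is $\delta_n(\tilde u)$.

Approximating $\tilde u$ by elements of $U$, we see that Corollary 5.2 applies. Therefore $U_\kappa$ is open for *every* field $\kappa$.

*The global principle fails over $\mathbb Z[\hbar]$.* We have $U'\subseteq(U_{\mathbb Q})'=\mathbb Q[\hbar][\hbar v,\hbar x]$. Write $z\in J_{U'}$ as $a\hbar v+b\hbar x$, with $a,b\in\mathbb Q$, plus terms of degree at least two in $\hbar$, $\hbar v$, $\hbar x$.

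There is a ring homomorphism $U\to\mathbb Z[t,t^{-1}]$ given by
$$\hbar\mapsto t^2,\qquad v\mapsto t^{-1},\qquad u\mapsto0,\qquad x\mapsto0.$$
It sends $z$ to $at$ plus higher powers of $t$, so $a\in\mathbb Z$. The class of $\hbar^{-1}z$ in $\overline U$ is $3au+bx$. Hence the image of $(U')^\vee$ in $\overline U$ lies in $\mathbb Z[3u,x]$, and $U$ is not open.

**7.2 Finite generation cannot be dropped from Theorem 2.2(c).** Let $x$ and $w_p$, for $p$ an odd prime, be commuting primitive indeterminates over $\mathbb Q[\hbar]$. Let $U$ be the $R$-algebra generated by $x$ and the elements $z_p=w_p+\hbar x^p/p$. The binomial formula shows that $U$ is a Hopf algebra, and it is a QUEA. The algebra $U_{\mathbb Q}$ is generated by primitive elements, so it is open.

However, the coefficient of $x^{\otimes p}$ in $\Delta^p(z_p)$ is $(p-1)!\,\hbar$. By Theorem 2.2(e), no odd prime is good for $U$.
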